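\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bk}{\mathbf k}
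\newcommand{\del}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Partial Euler--Koszul characteristics]
{The partial Euler--Koszul characteristics of a hypergeometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 14M25, 13D02, 13N10, 52B05}
\keywords{Hypergeometric system, rank jump, Euler--Koszul homology,
intersection cohomology of fans, pure resolution}

\begin{abstract}
The rank jump of an $A$-hypergeometric system is a partial Euler--Koszul
characteristic. Berkesch gave a formula for these characteristics that reads
them off the second page of a spectral sequence. We find the exact range of
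this formula and correct it outside that range. It gives the $t$th
characteristic for all matrices with a prescribed cone if and only if the
faces of codimension $t$ of that cone are simplicial. For the rank jump it is
therefore right in dimension $d\le4$, and it can be too large in every
dimension $d\ge5$. The spectral sequence degenerates at page
$\lfloor d/2\rfloor+1$, and in general no earlier. We also determine, up to
scaling, all vectors that occur as the ranks of the Euler--Koszul homology of
a finitely generated $\Z^d$-graded module. The proofs replace Euler--Koszul
complexes by graded models built from the intersection cohomology of cones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To an integer matrix $A$ with $d$ rows and a vector $\beta\in\C^d$, Gelfand,
Kapranov, and Zelevinsky associated a holonomic $D$-module $M_A(\beta)$
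\cite{GKZ}. Its rank is constant for generic $\beta$ and may jump at special
parameters. The size of the jump belongs to a sequence of invariants, the
partial Euler--Koszul characteristics, which are the subject of the main
theorem of \cite{Ber}. In this article we show that the formula behind that
theorem needs correction terms, and we determine exactly which terms are
needed and for which cones. We then describe, up to scaling, all values that
these characteristics take on finitely generated graded modules.

\begin{notation}
Let $a_1,\dots,a_n\in\Z^d$ be the columns of $A$. Grade
$R=\C[\del_1,\dots,\del_n]$ by $\deg\del_j=a_j$, let $D=\C\langle x,\del\rangle$
be the Weyl algebra, and put $K=\C(x)$. The \emph{rank} of a $D$-module $H$ is
$\dim_KK\otimes_{\C[x]}H$. We identify a set $F$ of columns with its set of
indices and put $\dim F=\dim\C F$. We write $F^\perp$ for the space of linear
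forms vanishing on $F$, and $\vol(F)$ for the volume of the convex hull of
$F\cup\{0\}$, normalized with respect to $\Z F$. In particular
$\vol(\varnothing)=1$.
\end{notation}

\begin{definition}[\cite{MMW,Ber}]
For a $\Z^d$-graded $R$-module $N$, the module
$\cD(N)=D\otimes_RN=\C[x]\otimes_\C N$ has commuting $D$-linear endomorphisms
\[
s_i(f\otimes y)=b_if\otimes y+\sum_ja_{ij}x_jf\otimes\del_jy
\qquad(y\in N_b,\ 1\le i\le d).
\]
The \emph{Euler--Koszul complex} $\KK_\bullet(N,\beta)$ is the Koszul complex
of $s-\beta$ on $\cD(N)$, and $\HH_q(N,\beta)$ is its homology. The
\emph{partial Euler--Koszul characteristics} are
\[
\chi_t(N,\beta)=\sum_{q\ge t}(-1)^{q-t}\rank\HH_q(N,\beta).
\]
For the semigroup ring $S_A=\C[\N A]$ one has $M_A(\beta)=\HH_0(S_A,\beta)$.
\end{definition}

\subsection{Rank jumps and ranking lattices}\label{ss:background}

Suppose that $\Z A=\Z^d$ and that the cone $\R_{\ge0}A$ is pointed. The
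\emph{rank jump} $j(\beta)=\rank M_A(\beta)-\vol(A)$ vanishes for generic
$\beta$ \cite{GKZ,Ado}. Matusevich, Miller, and Walther located the parameters
where it is positive \cite{MMW}. Its value was found for monomial curves in
\cite{CDD}, for simplices in \cite{Sai}, and for $d=3$ in \cite{Oku}.

Berkesch treated the general case as follows \cite{Ber}. Let
$\mathbb M\subseteq\Z^d$ be a nonempty semigroup with
$\mathbb M+\N A\subseteq\mathbb M$. A \emph{ranking lattice} is a coset
$b+\Z F\subseteq\Z^d\cap(\beta+\C F)$ that misses $\mathbb M$, where $F$ is a
face of $A$, necessarily proper. A set $J$ of ranking lattices determines a
\emph{ranking toric module} $P_J^\beta$. This is a finitely generated monomial
$S_A$-module, and its degrees are the points of these lattices that lie in a
certain polyhedral set $\mathcal C_A(\beta)$. For real $\beta$, that set is
$\Z^d\cap(\beta+\R_{\ge0}A)$. If $\mathbb M=\N A$ and $J$ consists of all
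ranking lattices, we write $P^\beta$, and then
$j(\beta)=\chi_2(P^\beta,\beta)$ \cite[Lemma~5.12]{Ber}.

Consider a finite resolution
\begin{equation}\label{eq:res}
0\to P_J^\beta\to I^0\to I^1\to\cdots
\end{equation}
whose terms are finite direct sums of ranking toric modules of single
lattices, as in \cite[Notation~6.8]{Ber}. It yields the \emph{ranking spectral
sequence}
\[
E_1^{p,-q}=\HH_q(I^p,\beta)\Longrightarrow\HH_{q-p}(P_J^\beta,\beta),
\qquad
\delta_r^{p,-q}\colon E_r^{p,-q}\to E_r^{p+r,-q-r+1}.
\]
The main theorem \cite[Theorem~6.6]{Ber} says that $\chi_t(P^\beta_J,\beta)$
is determined by the ranking lattices. It is derived from the assertion that
this spectral sequence degenerates at $E_2$ \cite[Lemma~6.11]{Ber}, which
would make $\chi_t(P_J^\beta,\beta)$ equal to
\begin{equation}\label{eq:old}
\chi_t^\circ=\sum_{p-q>-t}(-1)^{p-q+t+1}\rank\HH_q(I^p,\beta)
-\sum_{p-q=-t}\rank(\im\delta_1^{p,-q});
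\end{equation}
see \cite[Lemma~6.12]{Ber}. Berkesch and Fern\'andez-Fern\'andez later used
the same degeneration to compute characteristic cycles \cite[Section~4]{BF}.

\subsection{The exact range of the formula}

The degeneration at $E_2$ fails in general. Our main result is the sharp
replacement for \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $1\le t\le d$.
\begin{enumerate}
\item For every resolution \eqref{eq:res},
\[
\chi_t(P_J^\beta,\beta)=\chi_t^\circ-
\sum_{r=2}^{\lfloor(d-t+1)/2\rfloor}\ \sum_{p-q=-t}\rank(\im\delta_r^{p,-q}).
\]
\item Each $r$ in this range contributes a positive amount for some matrix $A$
with $d$ rows and some $\beta$.
\item Let $\sigma\subseteq\R^d$ be a pointed rational cone of dimension $d$.
The equality $\chi_t(P_J^\beta,\beta)=\chi_t^\circ$ holds for all $A$ with
$\R_{\ge0}A=\sigma$, all $\beta$, and all resolutions \eqref{eq:res} if and
only if every face of $\sigma$ of codimension $t$ is simplicial.
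\end{enumerate}
The examples for \textup{(2)} and \textup{(3)} can be taken to be modules
$P^\beta$, with the cellular resolution of \cite[Notation~6.8]{Ber}.
\end{theorem}

\begin{corollary}\label{cor:main}
The number $\chi_2^\circ$ is an upper bound for $j(\beta)$, and it equals
$j(\beta)$ for all matrices with $d$ rows if and only if $d\le4$. For $d\ge2$,
the ranking spectral sequence degenerates at page $\lfloor d/2\rfloor+1$. For
$d\ge4$, no earlier page suffices in general.
\end{corollary}

Example~\ref{ex:five} is a $5\times8$ matrix with $j(\beta)=2$ and
$\chi_2^\circ=3$. The qualitative conclusion of \cite{Ber}, that for fixed $A$
the rank depends only on the ranking lattices, is correct; see
Remark~\ref{rem:ranking}.

\subsection{The possible ranks}

We next allow any integer matrix with $d$ rows and any graded module. For
integers $\bk=(k_0<\dots<k_c)$ in $\{0,\dots,d\}$, with $c\ge 0$, define
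$\pi(\bk)\in\Q^{d+1}$ by
\[
\pi(\bk)_q=\prod_{i\ne q}\frac1{|k_i-k_q|}\quad(0\le q\le c),
\qquad \pi(\bk)_q=0\quad(c<q\le d).
\]

\begin{theorem}\label{thm:cone}
For $h\in\Q^{d+1}$, the following are equivalent.
\begin{enumerate}
\item A positive multiple of $h$ equals $(\rank\HH_q(N,\beta))_{q=0}^d$ for
some integer matrix $A$ with $d$ rows, some $\beta\in\C^d$, and some finitely
generated $\Z^d$-graded $R$-module $N$.
\item The same holds with $A$ pointed and $N$ an $S_A$-module.
\item The vector $h$ is a nonnegative linear combination of the $\pi(\bk)$.
\end{enumerate}
\end{theorem}

These ranks are Betti numbers over a regular local ring of dimension $d$. For
arbitrary modules over such a ring, the inequalities $\chi_t\ge0$ cut out the
closed cone of Betti sequences \cite{BEKS}. Theorem~\ref{thm:cone} shows that
hypergeometric families satisfy more inequalities, and it determines all the
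homogeneous linear ones. For instance, $\chi_1(N,\beta)$, which is the excess
of $\rank\HH_0(N,\beta)$ over its generic value, bounds all higher homology.

\begin{corollary}\label{cor:bound}
If $N$ is finitely generated, $\HH_0(N,\beta)$ has finite rank, and
$1\le q\le d$, then
\[
\rank\HH_q(N,\beta)\le\chi_1(N,\beta)\cdot
\max_{q\le k\le d}\binom dk\binom{k-1}{q-1}.
\]
The constant is optimal for all $d$ and $q$.
\end{corollary}

\subsection{A connection to the intersection cohomology of fans}

Both theorems come from a grading that is not visible on the Euler--Koszul
complex. After completion at $\beta$, the functor $N\mapsto K\otimes\cD(N)$ is
a direct sum of completions of explicit functors with values in \emph{graded}
modules over $\C[s-\beta]$ (Theorem~\ref{thm:decomp}). This also expresses
every $\rank\HH_q(N,\beta)$ without a spectral sequence
(Corollary~\ref{cor:formula}).

The graded functors are built from the minimal extension sheaves of
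\cite{BBFK,BL}, and Theorem~\ref{thm:decomp} is modeled on the decomposition
theorem in those papers. The idea of decomposing normal semigroup rings by
means of intersection cohomology is due to Borisov and Mavlyutov
\cite{BM,Bor}; see also \cite{Wang}. Reichelt and Walther used intersection
cohomology to describe weight filtrations on $M_A(\beta)$ for normal $S_A$
\cite{RW}. Theorem~\ref{thm:cone} relies in addition on Boij--S\"oderberg
theory \cite{ES,BS}.

\subsection*{Outline}
Section~\ref{sec:toral} collects properties of Euler--Koszul complexes.
The graded models are constructed in Section~\ref{sec:models} and compared with
Euler--Koszul complexes in Section~\ref{sec:rigid}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:ss} and Theorem~\ref{thm:cone} in
Section~\ref{sec:cone}.

\section{Euler--Koszul homology of toral modules}\label{sec:toral}

In this section and the next two, $A$ is any integer matrix with $d$ rows. The
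facts collected here are variants of results in \cite{Ado,MMW,DMM}. We prove
them in the form that we need.

The grading gives an action of $(\C^*)^d$ on $\operatorname{Spec}R$. For an
orbit $O$, let $\pp_O$ be its ideal, $S_O=R/\pp_O$, and
$F_O=\{j\mid\del_j\notin\pp_O\}$. After rescaling the variables,
$S_O=\C[\N F_O]$. Its normalization $\wt S_O$ is Cohen--Macaulay by Hochster's
theorem. Write $O'\le O$ if $O'\subseteq\overline O$; these orbits $O'$
correspond to the faces of $\R_{\ge0}F_O$.

A finitely generated graded module is \emph{toral} \cite{DMM} if its support
is a finite union of orbits. It then has a finite filtration by modules
$S_O(-b)$, so its graded pieces have bounded dimension. Put
$\Phi(N)=K\otimes_{\C[x]}\cD(N)$. The functors $\cD$ and $\Phi$ are exact, and
$\rank\HH_q(N,\beta)$ is the dimension of the $q$th Koszul homology of
$s-\beta$ on $\Phi(N)$.

\begin{lemma}\label{lem:conj}
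Suppose that $\del_j$ is nilpotent on the graded module $N$ for all
$j\notin F$. Let $N'$ be obtained from $N$ by letting these $\del_j$ act as
zero. Then $\cD(N)\cong\cD(N')$ as $D[s]$-modules. In particular, for
$p\in F^\perp$, the operator $p(s)$ is diagonalizable on $\cD(N)$, with
eigenvalues $p(b)$ for $N_b\ne0$.
\end{lemma}

\begin{proof}
Let $X=\sum_{j\notin F}x_j\otimes\del_j$, and let $\deg_i$ act on
$\C[x]\otimes N_b$ by $b_i$. For $j\notin F$,
\[
\tfrac{\del}{\del x_j}\,e^X=e^X\bigl(\tfrac{\del}{\del x_j}+1\otimes\del_j\bigr),
\qquad\text{and also}\qquad
\deg_i e^X=e^X\Bigl(\deg_i+\sum_{j\notin F}a_{ij}x_j\otimes\del_j\Bigr).
\]
Hence $e^X$ is the required isomorphism. On $\C[x]\otimes N'_b$, the operator
$p(s)$ is the scalar $p(b)$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $N=\wt S_O(-b)$, $F=F_O$, and $e=\dim F$. Let $p_1,\dots,p_e$ be linear
forms that restrict to a basis of $(\C F)^*$.
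\begin{enumerate}
\item $\Phi(N)$ is free of rank $\vol(F)$ over $K[p_1(s),\dots,p_e(s)]$.
\item The Koszul complex of $p_1(s-\beta),\dots,p_e(s-\beta)$ on $\cD(N)$
resolves a holonomic module.
\end{enumerate}
For every toral module $N$, the $K[s]$-module $\Phi(N)$ is finitely generated
and all $\HH_q(N,\beta)$ are holonomic.
\end{lemma}

\begin{proof}
Let $f_i=\sum_{j\in F}p_i(a_j)x_j\del_j$. These are the logarithmic
derivatives of a generic Laurent polynomial with exponents in $F$. Give
$K\otimes\wt S_O$ the Newton filtration of the convex hull of $F\cup\{0\}$. By
Kouchnirenko's theorem (\cite{Kou}, \cite[Section~2]{AS}), the associated
graded ring is free of rank $\vol(F)$ over the polynomial ring in the degree
one initial forms of the $f_i$. The operator $p_i(s)-f_i$ preserves the
filtration. Lifting a homogeneous basis therefore proves (1).

For (2), filter by the degree in $x$. The symbol of $p_i(s-\beta)$ is $f_i$,
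an element of the Cohen--Macaulay domain $\C[x]\otimes\wt S_O$ of dimension
$n+e$. Over a point of an orbit $O'\le O$, the equations $f_i=0$ impose
$\dim O'$ independent linear conditions on $x$. Their zero set thus has
dimension $n$. So the Koszul complex of the symbols has no higher homology,
and the same follows for the original complex. The dimension count also shows
that the Fourier transform of the zeroth homology is holonomic, which
proves (2).

The last assertion follows by induction on dimension, since $\wt S_O/S_O$ is
toral of smaller dimension than $S_O$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $N$ be finitely generated and graded, with largest toral submodule $N_0$.
If $\HH_0(N,\beta)$ has finite rank, then
$\HH_\bullet(N,\beta)\cong\HH_\bullet(N_0,\beta)$.
\end{proposition}

\begin{proof}
Embed $N/N_0$ in a finite direct sum of graded coprimary quotients $N_i$, one
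for each associated prime $\pp_i$. No $\pp_i$ is the ideal of an orbit. Let
$F_i=\{j\mid\del_j\notin\pp_i\}$. The degrees of $N_i$ lie in finitely many
cosets of $\Z F_i$. If no $N_i$ has a degree in $\beta+\C F_i$, then by
Lemma~\ref{lem:conj} some polynomial in $s$ that is nonzero at $\beta$ kills
$\cD(N/N_0)$, and we are done.

Otherwise, for some $i$, the part $Y$ of $N_i$ with degrees in $\beta+\C F_i$
is nonzero. Let the $\del_j$ with $j\notin F_i$ act on $Y$ as zero. By
Lemma~\ref{lem:conj}, $\cD(N)$ surjects onto $\cD(Y)$. The support $V(\pp_i)$
of $Y$ contains infinitely many orbits $O_1,O_2,\dots$ with $F_{O_l}=F_i$. The
quotient $Y_k=Y/(\pp_{O_1}\cap\dots\cap\pp_{O_k})Y$ is toral. By
Lemma~\ref{lem:normal}, $\Phi(Y_k)$ is a finitely generated module of rank at
least $k$ over the coordinate ring of $\beta+\C F_i$, with scalars extended to
$K$. Its fiber at $\beta$ has dimension at least $k$. As $k$ is arbitrary,
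$\HH_0(N,\beta)$ has infinite rank.
\end{proof}

\section{Graded models}\label{sec:models}

Fix $\beta$ and a graded quotient ring $B$ of $R$ that is toral. Every toral
module is a module over such a ring. In this section we attach graded modules
over a polynomial ring to each finitely generated graded $B$-module.

Let $\Omega$ be the finite poset of orbits in $\operatorname{Spec}B$. Put
$z=s-\beta$ and $W=\C[z_1,\dots,z_d]$, with the standard grading. For
$O\in\Omega$, let $W_O=W/\langle p(z)\mid p\in F_O^\perp\rangle$, and let $N_O$
be the localization of $N$ at the homogeneous elements outside $\pp_O$. There
is a natural map $N_{O'}\to N_O$ whenever $O'\le O$.

\subsection{The poset of lattices}

\begin{definition}
Let $\cP$ be the finite set of pairs $u=(O_u,\LL_u)$ in which $O_u\in\Omega$
and $\LL_u$ is a coset of $\Z F_{O_u}$ contained in
$\Z^d\cap(\beta+\C F_{O_u})$. Write $v\le u$ if $O_v\le O_u$ and
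$\LL_v\subseteq\LL_u$. Put $F_u=F_{O_u}$, fix $b_u\in\LL_u$, and define the
exact functor
\[
\rho_u(N)=(N_{O_u})_{b_u}.
\]
\end{definition}

For a graded submodule $N$ of $(S_O)_O(-b)$, we have
\begin{equation}\label{eq:rho}
\rho_v(N)\cong
\begin{cases}
\C&\text{if $O_v\le O$ and $N$ has a degree in $\LL_v$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The first case forces $\beta\in b+\C F_O$ and $v\le(O,b+\Z F_O)$.

For $u\in\cP$ with $O=O_u$, put $\C\{u\}=(S_O)_O(-b_u)$. Call a graded
submodule of $\C\{u\}$ \emph{full} if it has a degree in $\LL_v$ for every
$v\le u$. With $a=\sum_{j\in F_u}a_j$ and a large integer $k$, let
\[
S_u^+=\wt S_O(-b_u-ka)\ \subseteq\ S_u^-=\wt S_O(-b_u+ka)\ \subseteq\ \C\{u\}.
\]
Then $S_u^-$ is full. On the other hand, $S_u^+$ has no degree in $\LL_v$ for
$v<u$, because a supporting linear form of the face $F_v$ is constant on
$\LL_v$ and positive on $a$.

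\subsection{Minimal extension sheaves}

Fix $w\in\cP$. Define graded modules $\cL^w_O$, with restriction maps
$\cL^w_O\to\cL^w_{O'}$ for $O'\le O$, by induction. Set $\cL_O^w=0$ unless
$O\ge O_w$, and set $\cL^w_{O_w}=W_{O_w}$. For $O>O_w$, let
\[
\cL_O^w\longrightarrow\cL^w(\del O):=\varprojlim_{O'<O}\cL^w_{O'}
\]
be a minimal graded free cover over $W_O$. Write $\cL^w(O,\del O)$ for its
kernel, and put $\cL^w(O_w,\del O_w)=W_{O_w}$.

The interval $[O_w,O]$ is the face lattice of the image of $\R_{\ge0}F_O$ in
$\R F_O/\R F_w$, which is a pointed cone. On this interval, $\cL^w$ is a flat
base change of the minimal extension sheaf of that cone. The next statement is
therefore known. It combines the computation of stalks, which rests on the hard
Lefschetz theorem, with Poincar\'e duality; see \cite{BBFK,BL,Karu} and the
account in \cite[Section~2]{Bra}.

\begin{theorem}[\cite{BBFK,BL,Karu}]\label{thm:IH}
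Let $O>O_w$ and $e=\dim O-\dim O_w$. Let $g(y)$ be Stanley's toric
$g$-polynomial of $[O_w,O]$, so that $\deg g<e/2$. Then $\cL_O^w$ and
$\cL^w(O,\del O)$ are free over $W_O$, of graded ranks $g(y)$ and $y^eg(1/y)$,
respectively.
\end{theorem}

Recall that $g=1$ for a simplicial cone, and that in general the linear
coefficient of $g$ is the number of rays minus $e$. For $w\le u$, let $g(w,u)$
be the value at $y=1$ of the $g$-polynomial of $[O_w,O_u]$. In particular,
$g(u,u)=1$.

\begin{definition}
Let $N$ be a finitely generated graded $B$-module, and put $V_O=(N_O)_{b_w}$.
The \emph{graded model} $G_w(N)$ is the graded $W$-module of all families
\[
(\xi_O)\in\bigoplus_{O\ge O_w}V_O\otimes_\C\cL_O^w
\]
such that $\xi_O$ and $\xi_{O'}$ have the same image in
$V_O\otimes\cL^w_{O'}$ whenever $O_w\le O'\le O$. The spaces $V_O$ are placed
in degree zero.
\end{definition}

\begin{lemma}\label{lem:model}
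\begin{enumerate}
\item $G_w(N)$ has a finite filtration, natural in $N$, with quotients
$V_O\otimes\cL^w(O,\del O)$ for $O\ge O_w$. In particular, $G_w$ is exact.
\item Let $N\subseteq\C\{u\}$ be finitely generated. If $w\not\le u$, then
$G_w(N)=0$. If $w\le u$ and $N$ is full, then $G_w(N)=\cL^w_{O_u}$. Moreover,
$G_w(S_u^+)$ is then the submodule $\cL^w(O_u,\del O_u)$ of $G_w(S_u^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\xi_O$ one at a time, along a linear extension of the order. The
components $\xi_{O'}$ with $O'<O$ determine an element of
$V_O\otimes\cL^w(\del O)$, and $\xi_O$ may be any lift of it. Lifts exist, and
they form a coset of $V_O\otimes\cL^w(O,\del O)$. This proves (1).

For (2), use \eqref{eq:rho}. All $V_O$ vanish if $w\not\le u$. If $w\le u$ and
$N$ is full, then $V_O=\C$ on $[O_w,O_u]$, with identity maps, and $V_O=0$
elsewhere. For $S_u^+$, only $V_{O_u}$ is nonzero.
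\end{proof}

\section{The decomposition of pure functors}\label{sec:rigid}

We keep the notation of Section~\ref{sec:models}. We show that a few formal
properties, shared by Euler--Koszul complexes and graded models, determine a
functor up to a list of ranks. Let $\Bbbk\supseteq\C$ be a field, and put
$\wh W=\Bbbk[[z]]$ and $\wh W_O=\wh W\otimes_WW_O$.

\begin{definition}\label{def:pure}
An exact $\C$-linear functor $\Psi$ from finitely generated graded $B$-modules
to finitely generated $\wh W$-modules is \emph{pure} if the following hold.
\begin{itemize}
\item[(P1)] If $N$ is supported on $\overline O$, then $\Psi(N)$ is a
$\wh W_O$-module.
\item[(P2)] $\Psi(S_O(-b))=0$ if $\beta\notin b+\C F_O$.
\item[(P3)] $\Psi(S_u^+)$ and $\Psi(S_u^-)$ are free over $\wh W_{O_u}$ for
all $u\in\cP$.
\end{itemize}
\end{definition}

The module $S_u^-/S_u^+$ is filtered by modules supported on smaller orbit
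closures. By (P1), its image under $\Psi$ is a torsion $\wh W_{O_u}$-module.
So the two modules in (P3) have the same rank, which we call $r_\Psi(u)$. By
Lemma~\ref{lem:model}, \eqref{eq:rho}, and Theorem~\ref{thm:IH}, the functor
$\wh G_w=\wh W\otimes_WG_w$ is pure. Its rank at $u$ is $g(w,u)$ if $w\le u$,
and zero otherwise.

\begin{theorem}\label{thm:decomp}
Let $\Psi$ be pure, and define integers $m_\Psi(w)$ by the recursion
\[
r_\Psi(u)=\sum_{w\le u}m_\Psi(w)\,g(w,u).
\]
Then $m_\Psi(w)\ge0$, and
$\Psi\cong\bigoplus_{w\in\cP}\wh G_w^{\,\oplus m_\Psi(w)}$ as functors.
\end{theorem}

The proof follows two lemmas. The first concerns modules over a
finite-dimensional algebra.

\begin{lemma}\label{lem:algebra}
Let $\Lambda$ be a finite-dimensional $\C$-algebra with a complete set of
primitive orthogonal idempotents $e_u$, $u\in\cP$. Assume that the simple
quotient $\C_u$ of $\Lambda e_u$ is one-dimensional, and that
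$e_v\Lambda e_u=0$ unless $O_v\le O_u$. Let $X$ be a
$\Lambda\otimes_\C\wh W$-module that is injective over $\Lambda$, and such
that $e_uX$ and $\Hom_\Lambda(\C_u,X)$ are finite free $\wh W_{O_u}$-modules
for all $u$. Then $X$ is determined up to isomorphism by the ranks $r(u)$ of
the modules $\Hom_\Lambda(\C_u,X)$.
\end{lemma}

\begin{proof}
Let $X'$ be a second such module with the same ranks. We use induction on the
number of orbits. Choose a maximal orbit $O$, and put $e=\sum_{O_u=O}e_u$ and
$f=1-e$. Since $e\Lambda f=0$, the subspace $f\Lambda$ is a two-sided ideal.
The functor $X\mapsto fX$ is right adjoint to the exact functor that extends
an $f\Lambda f$-module by zero. Hence $fX$ and $fX'$ satisfy the hypotheses
over $f\Lambda f$, and $fX\cong fX'$ by induction.

Put $\overline\Lambda=\Lambda/f\Lambda$. Injectivity gives an exact sequence
\[
0\to Y\to X\to C\to0,\qquad
Y=\Hom_\Lambda(\overline\Lambda,X),\quad
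C=\Hom_\Lambda(f\Lambda,X)=\Hom_{f\Lambda f}(f\Lambda,fX).
\]
There is a similar sequence for $X'$, with kernel $Y'$, and we may identify
its cokernel with $C$. We claim that
\begin{equation}\label{eq:Y}
Y\cong\bigoplus_{O_u=O}\Hom_\C\bigl(e_u\Lambda,\wh W_O^{\,r(u)}\bigr).
\end{equation}
Indeed, $Y\subseteq eX$ is a $\wh W_O$-module, and it is injective over
$\overline\Lambda$. The exact functor $\Hom_{\overline\Lambda}(-,Y)$ takes
simple modules to free $\wh W_O$-modules, so it does the same for all
finite-dimensional modules. The inclusion of
$\Hom(\C_u,Y)\cong\wh W_O^{\,r(u)}$ in $e_uY$ thus has a free cokernel, and so
it has a $\wh W_O$-linear retraction $\theta_u$. The maps
$y\mapsto(\lambda\mapsto\theta_u(\lambda y))$ define a morphism from $Y$ to
the right side of \eqref{eq:Y}. It is bijective on socles, and both sides are
injective over $\overline\Lambda$. This proves the claim, and in particular
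$Y\cong Y'$.

Now consider the fiber product $U=X\times_CX'$ and the sequence
$0\to Y'\to U\to X\to0$. For $O_u=O$, multiplication by $e_u$ gives a sequence
of $\wh W_O$-modules that ends in a free module, and hence splits. By
\eqref{eq:Y},
\[
\Hom_{\Lambda\otimes\wh W}(-,Y')\cong
\bigoplus_{O_u=O}\Hom_{\wh W}\bigl(e_u(-),\wh W_O^{\,r(u)}\bigr),
\]
so the identity of $Y'$ extends to $U$. Thus $U\cong X\oplus Y'$, and by
symmetry $U\cong X'\oplus Y$. The Krull--Schmidt theorem holds for finitely
generated modules over $\Lambda\otimes\wh W$, which is finite over a complete
local ring. Therefore $X\cong X'$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Two pure functors with the same ranks are isomorphic.
\end{lemma}

\begin{proof}
Extend a pure functor $\Psi$ to all graded $B$-modules by taking the direct
limit over finitely generated submodules. The extension is exact. It kills
each module on which all $\rho_u$ vanish. Indeed, by \eqref{eq:rho}, the
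finitely generated submodules of such a module are filtered by the modules
in (P2).

\emph{Step 1: injective modules.} For $u\in\cP$ with $O=O_u$, let $Q_u$ be the
graded $B_O$-module with $(Q_u)_c=((B_O)_{b_u-c})^*$. Then
$\Hom(N,Q_u)=\rho_u(N)^*$, where $\Hom$ means maps of degree zero. The graded
pieces of $B_O$, of $Q_u$, and of the localizations of $Q_u$ have bounded
dimension. By the Krull intersection theorem, each graded piece of $B_O$ meets
$\pp_O^kB_O$ trivially for large $k$. So every element of $Q_u$ is killed by a
power of $\pp_O$.

Filter $Q_u$ by the annihilators of these powers. The quotients are direct
sums of translates $(S_O)_O(-b)$. Only finitely many of these summands have
$b\in\beta+\C F_O$, because the $\rho_v(Q_u)$ are finite-dimensional, and
$\Psi$ kills the others. A summand with $b\in\beta+\C F_O$ is some $\C\{v\}$
with $O_v=O$, and $\Psi(\C\{v\})=\Psi(S_v^-)$ since $S_v^-$ is full. By (P1)
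and (P3), $\Psi(Q_u)$ is therefore a finite free $\wh W_O$-module.

\emph{Step 2: the algebra.} Let $Q=\bigoplus_uQ_u$ and $\Lambda=\End(Q)$, and
let $e_u$ be the projection onto $Q_u$. The algebra $\Lambda$ is
finite-dimensional, and $e_u\Lambda e_u=(B_{O_u})_0$ is local. Also,
$e_v\Lambda e_u=\rho_v(Q_u)^*$ vanishes unless $O_v\le O_u$. The contravariant
functor $h(N)=\Hom(N,Q)=\bigoplus_u\rho_u(N)^*$ is exact, with values in left
$\Lambda$-modules. By \eqref{eq:rho}, $h(S_u^+)$ is one-dimensional, and $e_u$
acts on it as the identity. So it is the simple module $\C_u$.

\emph{Step 3: recovering $\Psi$.} Put $X=\Psi(Q)$. There is a natural map
\begin{equation}\label{eq:yoneda}
\Psi(N)\to\Hom_\Lambda(h(N),X),\qquad y\mapsto(\phi\mapsto\Psi(\phi)y),
\end{equation}
which is bijective for $N=Q^k$. Suppose that $h(N)$ is finite-dimensional. A
basis of $h(N)$ defines a map $N\to Q^k$. Doing the same for its cokernel
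gives a complex $0\to N\to Q^k\to Q^l$. Its homology at $N$ and at $Q^k$ is
killed by $h$, hence by $\Psi$. Both sides of \eqref{eq:yoneda} thus turn this
complex into an exact sequence, so \eqref{eq:yoneda} is bijective for $N$.

It follows that $X$ determines $\Psi$, and that
$\Hom_\Lambda(\C_u,X)=\Psi(S_u^+)$ is free of rank $r_\Psi(u)$. Finally, let
$\mathfrak a$ be a left ideal of $\Lambda$. A basis of $\mathfrak a$ defines a
map $Q\to Q^k$, and its image $N$ has $h(N)=\mathfrak a$. So the restriction
$X\to\Psi(N)=\Hom_\Lambda(\mathfrak a,X)$ is surjective. By Baer's criterion,
$X$ is injective over $\Lambda$, and Lemma~\ref{lem:algebra} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Write $m_\Psi=m^+-m^-$ with $m^\pm\ge0$. By Lemma~\ref{lem:rigid},
\[
\Psi\oplus\bigoplus_w\wh G_w^{\,\oplus m^-(w)}\cong
\bigoplus_w\wh G_w^{\,\oplus m^+(w)}.
\]
For a pure functor $\Psi'$, let $\mu_u(\Psi')$ be $r_{\Psi'}(u)$ minus the
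minimal number of generators of $\Psi'(S_u^-/S_u^+)$. This number is
nonnegative and additive in direct sums. For $w\le u$, we have
$G_w(S_u^-/S_u^+)=\cL^w(\del O_u)$. This is zero if $w=u$, and it has minimal
cover $\cL^w_{O_u}$ if $w<u$. So $\mu_u(\wh G_w)$ is $1$ for $w=u$ and $0$
otherwise. Hence $m_\Psi(u)=\mu_u(\Psi)\ge0$, and we may take $m^-=0$.
\end{proof}

We apply the theorem to two kinds of functors. The first is
$\wh\Phi=K[[z]]\otimes_{K[z]}\Phi$. For the second, let $L$ be a simple
holonomic $D$-module on which $z$ acts as zero, and let $\cI_L$ be its
injective hull over $D[z]$. Put
\[
\Psi_L(N)=\Hom_{D[z]}(\cD(N),\cI_L)^*.
\]
The functor $\Hom_{D[z]}(-,\cI_L)^*$ is exact. Since $\End_D(L)=\C$, it takes
a holonomic module killed by $z$ to a vector space whose dimension is the
multiplicity of $L$ in that module.

\begin{proposition}\label{prop:pure}
The functor $\wh\Phi$ is pure for $\Bbbk=K$, with ranks $\vol(F_u)$. Each
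$\Psi_L$ is pure for $\Bbbk=\C$.
\end{proposition}

\begin{proof}
Eigenspaces of $p(z)$ with nonzero eigenvalue vanish upon completion. So the
first statement follows from Lemmas~\ref{lem:conj} and~\ref{lem:normal}(1).

Let $H\supseteq L$ be a finitely generated submodule of $\cI_L$. It is
Noetherian, so $z_i^kH\cap\ker z_i^k=0$ for large $k$. Then $z_i^kH$ meets $L$
trivially, and hence is zero. Thus each $z_i$ is locally nilpotent on $\cI_L$,
and so on $\Hom(\cD(N),\cI_L)$. The socle of the latter module is
$\Hom(\HH_0(N,\beta),\cI_L)$, which is finite-dimensional. By Matlis duality,
$\Psi_L(N)$ is finitely generated over $\C[[z]]$. Lemma~\ref{lem:conj} now
gives (P1) and (P2). By Lemma~\ref{lem:normal}(2), a regular system of
parameters of $\wh W_{O_u}$ has no higher Koszul homology on
$\Psi_L(S_u^\pm)$. This gives (P3).
\end{proof}

Let $m=m_{\wh\Phi}$. These nonnegative integers are determined by
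\begin{equation}\label{eq:m}
\vol(F_u)=\sum_{w\le u}m(w)\,g(w,u).
\end{equation}
Taking Koszul homology in Theorem~\ref{thm:decomp} yields the following.

\begin{corollary}\label{cor:formula}
For every finitely generated graded $B$-module $N$ and every $q$,
\[
\rank\HH_q(N,\beta)=\sum_{w\in\cP}m(w)\cdot\dim_\C\Tor_q^W(G_w(N),\C).
\]
\end{corollary}

\section{The pages of the ranking spectral sequence}\label{sec:ss}

We return to the setting of Section~\ref{ss:background} and take $B=S_A$, so
that orbits correspond to faces of $A$. We first bound the differentials by a
degree argument, and then construct nonzero ones. The proof of
Theorem~\ref{thm:main} follows these lemmas.

\begin{remark}\label{rem:ranking}
Let $F$ be a face and $b\in\Z^d\cap(\beta+\C F)$. By its definition
\cite[Definition~5.6]{Ber}, $\mathcal C_A(\beta)$ contains
$b+k\sum_{j\in F}a_j$ for all large $k$. So the ranking toric module of a
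single lattice $u$ is a full submodule of $\C\{u\}$. For the same reason,
$P_J^\beta[\del_F^{-1}]$ is nonzero in degree $b$ exactly when $b+\Z F$ lies
in a member of $J$. Hence $G_w(P_J^\beta)=\varprojlim\cL_F^w$, taken over the
faces $F\supseteq F_w$ for which $b_w+\Z F$ lies in a member of $J$. Thus
Corollary~\ref{cor:formula} computes every $\rank\HH_q(P_J^\beta,\beta)$ from
the ranking lattices, the faces, and their volumes.
\end{remark}

\subsection{Vanishing of differentials}

Apply $G_w$ to \eqref{eq:res} and form Koszul complexes on $z$. This gives a
spectral sequence ${}^wE$ of graded vector spaces. By
Lemma~\ref{lem:model}(2), the term
${}^wE_1^{p,-q}=\Tor^W_q(G_w(I^p),\C)$ is a direct sum of spaces
\begin{equation}\label{eq:E1}
\overline{\cL}{}^w_F\otimes\textstyle\bigwedge^qF^\perp,
\qquad\text{where }\overline{\cL}{}^w_F=\cL^w_F\otimes_W\C
\text{ and $F$ is a proper face.}
\end{equation}
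Define the \emph{excess} of a homogeneous element in row $-q$ to be its degree
minus $q$. In \eqref{eq:E1}, this is the degree of the first factor, so it is
nonnegative. The differentials preserve degrees. Hence the $r$th differential
lowers the excess by $r-1$.

Completion does not change Koszul homology, and the isomorphism in
Theorem~\ref{thm:decomp} is one of functors. So for $r\ge1$ there are
isomorphisms
\begin{equation}\label{eq:compare}
K\otimes_{\C[x]}E_r\cong\bigoplus_w(K\otimes{}^wE_r)^{\oplus m(w)},
\qquad
\Hom(E_r,\cI_L)^*\cong\bigoplus_w({}^wE_r)^{\oplus m_{\Psi_L}(w)},
\end{equation}
compatible with the differentials.

\begin{lemma}\label{lem:vanish}
If $r\ge2$ and $\delta_r^{p,-q}\ne0$, then $\R_{\ge0}A$ has a nonsimplicial
face of dimension at least $2r-1$ and codimension at least $\max(q,1)$.
\end{lemma}

\begin{proof}
Let $L$ be a composition factor of the holonomic module $\im\delta_r^{p,-q}$.
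By \eqref{eq:compare}, the corresponding differential of some ${}^wE$ is
nonzero. So a summand \eqref{eq:E1} has a nonzero element of excess at least
$r-1$. Then $\codim F\ge\max(q,1)$, and the $g$-polynomial of $[F_w,F]$ has
degree at least $r-1\geq 1$. Intervals in the face lattice of a simplicial
cone are Boolean, so $F$ is not simplicial. By Theorem~\ref{thm:IH},
$\dim F>2(r-1)$.
\end{proof}

\subsection{Construction of nonzero differentials}

Let $\sigma\subseteq\R^d$ be a pointed rational cone of dimension $d$. We first
realize every subfan of its boundary by ranking lattices.

\begin{lemma}\label{lem:realize}
Let $\Sigma$ be a nonempty fan of proper faces of $\sigma$. There are
$\beta\in\Z^d$ and a matrix $A$ with $\Z A=\Z^d$ and $\R_{\ge0}A=\sigma$ such
that the ranking lattices of $\N A$ at $\beta$ are exactly the sets
$\beta+(\R\tau\cap2\Z^d)$ for $\tau\in\Sigma$.
\end{lemma}

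\begin{proof}
Choose $\beta\in\Z^d\setminus2\Z^d$ in the interior $\sigma^\circ$, and put
\[
\Gamma=\sigma\cap2\Z^d,\qquad
U=\bigl(\Z^d\cap(\beta+\sigma)\bigr)\setminus
\bigcup_{\tau\in\Sigma}\bigl(\beta+(\tau\cap2\Z^d)\bigr).
\]
Since each $\tau$ is a face, $U+\Gamma\subseteq U$. Also
$U+U\subseteq\Z^d\cap(\beta+\sigma^\circ)\subseteq U$. So $\Gamma\cup U$ is a
monoid that generates the group $\Z^d$. It is finitely generated, being a
submodule of the finite $\Gamma$-module $\sigma\cap\Z^d$. Let the columns of
$A$ be its minimal generators.

Let $F$ be the face of $A$ that spans a proper face $\tau$ of $\sigma$. As
$U\subseteq\sigma^\circ$, we have $\Z F=\R\tau\cap2\Z^d$. Every coset of
$\Z F$ in $\Z^d\cap(\beta+\R\tau)$ contains a point $c$ with $c-\beta$ in the
relative interior of $\tau$. This point lies in $U$, unless $\tau\in\Sigma$
and the coset is $\beta+\Z F$. In that case the coset misses $U$ by
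construction, and it misses $\Gamma$ because $\beta\notin2\Z^d$.
\end{proof}

For this $A$ and $\beta$, the degree set of $P^\beta$ is the union of the sets
$\beta+(\tau\cap2\Z^d)$ over the maximal cones $\tau$ of $\Sigma$. The
cellular resolution of \cite[Notation~6.8]{Ber} is the \v Cech complex of this
cover. Thus $I^p$ has one summand for each intersection of $p+1$ distinct
maximal cones.

\begin{lemma}\label{lem:nonzero}
Let $r\ge2$, let $\tau'$ be a face of $\sigma$, and let $\tau$ be a facet of
$\tau'$. Assume that the proper faces of $\tau$ are simplicial, and that
$y^{r-1}$ occurs in the $g$-polynomial of $\tau$. If $r>2$, assume also that
the other facets of $\tau'$ are simplicial. Apply Lemma~\ref{lem:realize} to
the fan of proper faces of $\tau'$. Then, for the cellular resolution of
$P^\beta$,
\[
\rank(\im\delta_r^{0,-q})>0\qquad\text{for }1\le q\le\codim\tau.
\]
\end{lemma}

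\begin{proof}
Let $w$ be the lattice $\{\beta\}$, attached to the empty face. Then $m(w)=1$
by \eqref{eq:m}. By \eqref{eq:compare}, it suffices to show that the
corresponding differential of ${}^wE$ is nonzero. Write $\cL=\cL^w$. The
complex $G_w(I^\bullet)$ resolves $\cL(\del\tau')$, and it consists of
$W_{\tau'}$-modules. So ${}^wE\cong E'\otimes\bigwedge^\bullet\tau'^\perp$,
where $E'$ is the analogous spectral sequence over $W_{\tau'}$, with
differentials $\delta'_i$. Since $\dim\tau'^\perp=\codim\tau-1$, it is enough
to show that $\delta'_r$ is nonzero in position $(0,-1)$.

Let $Y\ne0$ be the part of excess $r-1$ of the summand
$\overline\cL_\tau\otimes(\tau^\perp/\tau'^\perp)$ in that position. It has
degree $r$. The abutment in total degree $-1$ is
\[
\Tor_1^{W_{\tau'}}(\cL(\del\tau'),\C)=\cL(\tau',\del\tau')\otimes_W\C.
\]
By Theorem~\ref{thm:IH}, it lives in degrees greater than $\dim\tau'/2$. The
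same theorem gives $\dim\tau\ge2r-1$, so $\dim\tau'/2\ge r$. No differential
enters column $0$. Hence no nonzero element of $Y$ is killed by all the
$\delta'_i$.

The map $\delta'_1$ sends $Y$ into summands indexed by proper faces of $\tau$.
These have excess zero, so $\delta'_1Y=0$. If $1<i<r$, then by hypothesis all
columns $p>0$ have excess zero, whereas $\delta'_iY$ has excess $r-i>0$. So
$\delta'_iY=0$. For $i>r$, the image would have negative excess. Therefore
$\delta'_r$ is injective on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
c_r=\sum_{p-q>-t}(-1)^{p-q+t+1}\rank E_r^{p,-q},\qquad
i_r=\sum_{p-q=-t}\rank(\im\delta_r^{p,-q}).
\]
Then $c_{r+1}=c_r-i_r$, because the contributions of all other differentials
cancel in pairs. Thus $c_2=\chi_t^\circ$. The $K[s]$-module $\Phi(P_J^\beta)$
is torsion, so $\chi_0(P_J^\beta,\beta)=0$, and hence
$c_\infty=\chi_t(P_J^\beta,\beta)$. This shows that
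$\chi_t(P_J^\beta,\beta)=\chi_t^\circ-\sum_{r\ge2}i_r$.

The differentials in $i_r$ have $q=p+t\ge t$. If $r\ge2$ and $i_r\ne0$, then
Lemma~\ref{lem:vanish} gives $d\ge2r-1+t$. It also gives a nonsimplicial face
of codimension at least $t$, and hence one of codimension exactly $t$. This
proves (1) and the ``if'' part of (3).

Conversely, suppose that $\sigma$ has a nonsimplicial face of codimension $t$.
Choose a minimal nonsimplicial face $\tau$ inside it, and a face $\tau'$ having
$\tau$ as a facet. Lemma~\ref{lem:nonzero}, with $r=2$ and $q=t$, gives
$i_2>0$. This completes (3).

For (2), let $\tau$ be the cone over the free sum of two $(r-1)$-simplices.
This free sum is a simplicial polytope with $h$-polynomial
$(1+y+\dots+y^{r-1})^2$. So $\dim\tau=2r-1$ and $g=1+y+\dots+y^{r-1}$. Take
$\sigma=\tau\times\R_{\ge0}^{d-2r+1}$ and $\tau'=\tau\times\R_{\ge0}$. Since
$\codim\tau=d-2r+1\ge t$, Lemma~\ref{lem:nonzero} gives $i_r>0$.
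\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement is the case $t=2$ of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:vanish}, $\delta_r=0$ whenever $r\ge2$ and $2r>d$. For $d\ge4$,
Theorem~\ref{thm:main}(2) with $t=1$ gives an example with
$\delta_{\lfloor d/2\rfloor}\ne0$.
\end{proof}

\begin{example}\label{ex:five}
Let
\[
A=\begin{bmatrix}
1&0&0&1&0&-1&-1&1\\
0&1&0&1&0&-1&-1&1\\
0&0&1&-1&0&0&0&0\\
0&0&0&0&1&-1&-1&1\\
0&0&0&0&0&2&3&1
\end{bmatrix},
\qquad
\beta=\begin{bmatrix}0\\0\\0\\0\\1\end{bmatrix}.
\]
The columns $a_1,\dots,a_4$ span a cone $\tau$ over a square, and
$a_1,\dots,a_5$ span a cone $\tau'$ over a square pyramid. We have
\[
2\beta=a_1+a_2+a_5+a_6,\qquad a_7=\beta+a_6,\qquad a_8=\beta+a_1+a_2+a_5.
\]
Let $A_0=[a_1\cdots a_6]$, so that $\Z^5=\Z A_0\sqcup(\beta+\Z A_0)$. Each
facet is cut out by a linear form that is integral on $\Z A_0$ and equals $1/2$
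at $\beta$. It follows that $\Z^5\cap\R F=\Z A_0\cap\R F=\Z F$ for every proper
face $F$. The points of $\N A$ in $\beta+\Z A_0$ form the set
$\{a_7,a_8\}+\N A_0$. So $\beta+\Z F$ meets $\N A$ exactly when $a_6\in F$ or
$a_1,a_2,a_5\in F$. The ranking lattices therefore correspond to the proper
faces of $\tau'$.

The square has volume $2$ and $g=1+y$. The other proper faces of $\tau'$ are
simplicial of volume $1$. By \eqref{eq:m}, the only ranking lattice with
$m(w)\ne0$ is $w=\{\beta\}$. The pyramid also has $g=1+y$. So
$\cL(\del\tau')$ has Betti numbers $2,2$ over $W_{\tau'}$ and $2,4,2$ over $W$.
By Corollary~\ref{cor:formula}, $j(\beta)=2$.

In total degree $-2$, the part of ${}^wE_1$ of positive excess is
one-dimensional and comes from the square. By the proof of
Lemma~\ref{lem:nonzero}, it supports a nonzero second differential. Hence
$\chi_2^\circ=3$.
\end{example}

\begin{remark}
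The proof of \cite[Lemma~6.11]{Ber} writes the Euler--Koszul complex of a face
$F$ in the form $\KK^F_\bullet\otimes\bigwedge^\bullet F^\perp$. It then uses
that restriction to a smaller face $G$ maps
$\KK_1^F\otimes\bigwedge^qF^\perp$ into $\KK^G_1\otimes\bigwedge^qG^\perp$.
However, an Euler operator that is nonzero on $F$ may vanish on $G$. This
produces a further component in $\KK_0^G\otimes\bigwedge^{q+1}G^\perp$, which
is the source of $\delta_2$.
\end{remark}

\section{The cone of rank vectors}\label{sec:cone}

This section contains the proof of Theorem~\ref{thm:cone}. We use the
Boij--S\"oderberg theorem \cite{ES,BS} in the following form. The graded Betti
table of a finitely generated graded $W$-module is a nonnegative rational
combination of pure tables. The pure table of integers $k_0<\dots<k_c$, with
$c\le d$, has the entry $\prod_{i\ne q}|k_i-k_q|^{-1}$ in homological position
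$q$ and degree $k_q$, and no other nonzero entries.

\begin{lemma}\label{lem:degrees}
For every toral module $N$ and every $w$, the graded space
$\Tor^W_\bullet(G_w(N),\C)$ is concentrated in degrees $0,\dots,d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:model}(1) and Theorem~\ref{thm:IH}, $G_w(N)$ is filtered by
modules $W_O(-k)$ with $0\le k\le\dim O$. The Koszul resolution of such a
module has generators in degrees $k,\dots,k+d-\dim O$.
\end{proof}

For the converse we need pure resolutions in squarefree degrees. Such
resolutions appear in work of Fl\o ystad \cite{Flo}. We include a short
construction by the pushforward method of Eisenbud and Schreyer \cite{ES}.

\begin{lemma}\label{lem:squarefree}
Let $A$ be the $d\times d$ identity matrix. For each $\bk$ in $\{0,\dots,d\}$,
there is a finitely generated graded $R$-module $N$ such that
$(\rank\HH_q(N,0))_q$ is a positive multiple of $\pi(\bk)$.
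\end{lemma}

\begin{proof}
Write $\{0,\dots,d\}\setminus\bk$ as a union of maximal runs
$\{l_i+1,\dots,l_i+n_i\}$. On $X=\prod_i\mathbb P^{n_i}$, let
$\cE(-k)=\mathcal O(l_1-k,l_2-k,\dots)$. For $0\le k\le d$, the K\"unneth
formula shows that $\cE(-k)$ has no cohomology if $k\notin\bk$. If $k=k_q$, it
has cohomology only in degree $k_q-q$, of dimension
\[
\eta_q=\prod_{l\in\{0,\dots,d\}\setminus\bk}|k_q-l|\Big/\prod_in_i!.
\]
Note that $\binom d{k_q}\eta_q=\pi(\bk)_q\cdot d!/\prod_in_i!$.

Choose general sections $f_1,\dots,f_d$ of $\mathcal O(1,\dots,1)$, so that
every subset of them is a regular sequence at each of its common zeros. Form
the Koszul complex of $\del_1f_1,\dots,\del_df_d$, with terms
$R(-b)\otimes\cE(-|b|)$ for $b\in\{0,1\}^d$. Let $C$ be the total complex of
its \v Cech complex for a finite affine cover of $X$, indexed homologically.
It is a bounded complex of free $\N^d$-graded $R$-modules. The homology of
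$C\otimes_R\C$ lies in squarefree degrees. It has dimension
$\binom d{k_q}\eta_q$ in position $q$ for $0\le q\le c$, and it vanishes in
other positions.

By Nakayama's lemma, $C$ has no homology in negative positions. In degree
$b\in\N^d$, the complex $C$ computes the hypercohomology of the Koszul complex
of $(f_j)_{b_j>0}$, tensored with $\cE(0)$. That Koszul complex resolves a
sheaf, possibly zero, so $C$ has no homology in positive positions either.
Hence $N=H_0(C)$ satisfies $\Tor^R_\bullet(N,\C)=H_\bullet(C\otimes_R\C)$. Its
minimal free resolution is generated in squarefree degrees, and its Betti
numbers are proportional to $\pi(\bk)$.

Finally, $\Phi(R(-b))$ is free of rank one over $K[s]$. For distinct squarefree
$b\le b'$, the map $\del^{b'-b}\colon R(-b')\to R(-b)$ induces multiplication
by $\prod_{b'_j>b_j}s_j/x_j$, which vanishes at $s=0$. So $\Phi$ takes the
minimal resolution of $N$ to a free resolution whose differentials vanish at
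$s=0$. Therefore $\rank\HH_q(N,0)=\dim\Tor_q^R(N,\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Assume (1). By Proposition~\ref{prop:finite}, we may take $N$ to be toral. By
Corollary~\ref{cor:formula}, its rank vector is a nonnegative combination of
the Betti sequences of the $G_w(N)$. Decompose the Betti table of each $G_w(N)$
into pure tables. All entries are nonnegative, so by Lemma~\ref{lem:degrees}
only sequences in $\{0,\dots,d\}$ occur. This gives (3).

Direct sums of the modules of Lemma~\ref{lem:squarefree} show that (3) implies
(2), since $R=S_A$ for the identity matrix. Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
By Proposition~\ref{prop:finite}, all the ranks are finite. By
Theorem~\ref{thm:cone}, it suffices to consider the vectors $\pi(\bk)$, and we
may assume $c\ge q$. The alternating sum of the entries of $\pi(\bk)$ is then
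zero, so its first partial characteristic is $\pi(\bk)_0$. Translate $\bk$ so
that $k_0=0$, and put $k=k_q$. Then
\[
\frac{\pi(\bk)_q}{\pi(\bk)_0}
=\prod_{0<i<q}\frac{k_i}{k-k_i}\ \prod_{i>q}\frac{k_i}{k_i-k}
\le\prod_{l=k-q+1}^{k-1}\frac l{k-l}\ \prod_{l=k+1}^d\frac l{l-k}
=\binom{k-1}{q-1}\binom dk.
\]
Equality holds for $\bk=(0,k-q+1,k-q+2,\dots,d)$.
\end{proof}

\begin{example}
For $d=3$, the vectors $\pi(\bk)$ are the positive multiples of $(1,0,0,0)$,
$(1,1,0,0)$, $(1,2,1,0)$, $(2,3,1,0)$, $(1,3,2,0)$, and $(1,3,3,1)$ given by
the definition. So, up to scaling, the partial Euler--Koszul characteristics
of finitely generated graded modules of finite rank are exactly the rational
solutions of
\[
\chi_0\ge0,\qquad 0\le2\chi_3\le\chi_2\le2\chi_1.
\]
\end{example}

All these inequalities hold for $N=S_A$, where $\chi_1(S_A,\beta)=j(\beta)$.
We have not determined the subcone spanned by the rank vectors of the rings
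$S_A$ alone. We also do not know, for an arbitrary fixed cone $\sigma$, the
last page on which a differential can be nonzero.

\end{document}
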